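\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{clm}[pro]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmk}[pro]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\title[Normalizing topologically minimal surfaces]{Normalizing Topologically Minimal Surfaces: A Short Proof of the Global to Local Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bachman's theorem that a topologically minimal surface of index $n$ in a triangulated 3-manifold can be transformed into a surface whose local indices sum to at most $n$. The main step, passing to the complement of the 1-skeleton, becomes an induction on the number of intersection points. Each compression used lowers the bound by at least two, and none is used when $n\le2$.
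\end{abstract}
\maketitle

\section{Introduction}

A minimal surface is a critical point of area, and its Morse index counts the directions in which area decreases. Bachman \cite{TopIndex} proposed a topological counterpart, in which compressing disks play the part of these directions. A surface is {\it topologically minimal of index $n$} if its complex of compressing disks is $(n-2)$-connected but not $(n-1)$-connected. The surfaces of index 0, 1 and 2 are the incompressible, strongly irreducible and critical ones.

\subsection{Normal forms and local index.}

By work of Kneser \cite{Kneser} and Haken \cite{Haken}, a closed incompressible surface can be isotoped to meet every tetrahedron of a triangulation in triangles and quadrilaterals. Rubinstein \cite{Rubinstein} and Stocking \cite{Stocking} showed that in index 1 a single exceptional piece suffices. Index 2 is treated in preprints of Bachman \cite{TwoNormal} and Johnson \cite{Johnson}. In \cite{NormI}, Bachman unified these results by assigning a {\it local index} to the part of a surface inside a tetrahedron. His main theorem is the following.

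\begin{thm}[{\cite[Theorem 1.2]{NormI}}]
\label{t:intro}
Let $H$ be a properly embedded, topologically minimal surface of index $n$ in a triangulated 3-manifold. Then isotopies, $\bdy$-compressions and compressions turn $H$ into a surface $H'$ whose local indices sum to at most $n$. Compressions occur only if $n\ge3$. In particular, $H'$ is isotopic to $H$ if $H$ is closed and $n\le2$.
\end{thm}

The standing hypotheses are in Section \ref{s:defs}, along with a more precise version, Theorem \ref{t:main}, which limits the number of compressions.

\subsection{What is simplified.}

Like Bachman, we work through the skeleta in turn. There are three main differences.

First, the central step of \cite{NormI} is the passage to the complement of the 1-skeleton. It is carried out there by minimizing over $n$-dimensional ``compressing sequences,'' with their global and local structures, plateaus and sizes, and with a separate case for $n=2$. We replace all of this by two formulas and an induction (Section \ref{s:two}). Second, we record a disk only by the curve in which it meets the surface. This removes the need for the shadows of \cite[Sections 6 and 7]{NormI}. Third, we use only a lower bound for the connectivity of a join, so no homology is needed. We also deal with a case that \cite{NormI} passes over (Remark \ref{r:saddles}).

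Several ingredients are not new, and are proved here to keep the argument self-contained. Lemma \ref{l:link} is a standard link argument \cite[Section 2.1]{HV}, and Stages 1 and 3 use it as \cite{NormI} does. Lemma \ref{l:family} adapts \cite[Theorem 3.2]{TopIndex}. Versions of Corollary \ref{c:discard} appear in \cite{TopIndex} and \cite{NormIII}. Dishonest disks and the finger moves of Stage 2 come from \cite{BDTS} and \cite{NormI}. The induction in Stage 2 is in the spirit of Bestvina--Brady Morse theory \cite{BB} on Johnson's complex of surfaces \cite{Johnson}, although that complex is never built.

\section{Disks, Walls and Disk Complexes}
\label{s:defs}

Let $M$ be a compact, orientable, irreducible 3-manifold with incompressible boundary and a triangulation $\TT$. Let $H$ be a properly embedded orientable surface with no component in a ball. As in \cite{NormI}, components that lie in balls are discarded after a compression or $\bdy$-compression. We do not need $H$ to be connected, separating or non-peripheral, although $\bdy$-compressing a peripheral surface may leave nothing.

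\begin{dfn}
The {\it index} $\ind Z$ of a simplicial complex is the least $m\ge0$ for which $Z$ is not $(m-1)$-connected. It is $0$ if $Z$ is empty, and $\infty$ if $Z$ is contractible.
\end{dfn}

The usual estimate for the connectivity of a join \cite{Milnor} reads
\begin{equation}
\label{e:join}
\ind(Z*Z')\ge\ind Z+\ind Z'.
\end{equation}

\begin{dfn}
The {\it cone} $C(Z)$ is the cube complex of functions $t$ from the vertices of $Z$ to $[0,1]$ whose support is a simplex or is empty. Its {\it base}, where $\max t=1$, is identified with $Z$ by rescaling. A finite subcomplex $S$ is {\it essential} in $Z$ if its inclusion does not extend to a map $C(S)\to Z$.
\end{dfn}

Thus $\ind Z\le m$ exactly when $Z$ has an essential subcomplex of dimension less than $m$. To show that $S$ is not essential it suffices, by a straight-line homotopy, to find a map $\Psi:C(S)\to Z$ such that
\begin{equation}
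\label{e:base}
\Psi(t)\text{ lies in the simplex }\supp t\text{ for every $t$ in the base.}
\end{equation}

\begin{dfn}
Let $V$ be a compact, orientable, irreducible 3-manifold. A family of {\it walls} $\WW\subset\bdy V$ is a disjoint union of rectangles $I\times I$ and annuli $S^1\times I$, with the second factor called vertical. Let $F\subset V$ be a properly embedded orientable surface that meets $\WW$ in horizontal curves and has no closed component in a ball. An {\it edge disk} for $F$ is a disk $D$ with $\bdy D=\alpha\cup\beta$, where $\alpha=D\cap F$ is an arc, and $\beta=D\cap\bdy V$ is an arc in $\WW$ joining two different curves of $F\cap\WW$.

The vertices of $\DD(F,\WW)$ are the isotopy classes of compressing disks and edge disks. Vertices span a simplex if they have disjoint representatives. The {\it trace} of a disk $D$ is $D\cap F$. The ends of a trace may slide in $F\cap\WW$ during an isotopy.
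\end{dfn}

\begin{lem}
\label{l:trace}
A vertex of $\DD(F,\WW)$ is determined by the isotopy class of its trace and the side of $F$ it lies on. Vertices span a simplex exactly when their traces can be made pairwise disjoint. Any finite set of vertices has representatives such that adjacent ones are disjoint.
\end{lem}

\begin{proof}
Cut $V$ along $F$. The result $V'$ is irreducible, and the disks are properly embedded in it. Put the traces pairwise in minimal position, and straighten each arc $\beta$ in its wall. Two straight arcs cross with constant sign, while two curves that bound disks in $V'$ have algebraic intersection zero on $\bdy V'$. So disks with disjoint traces now have disjoint boundaries. Give $V'$ a metric with convex boundary. By Meeks and Yau \cite{MY}, the least area disks spanning these curves are embedded, and are disjoint whenever their boundaries are.

The sign argument, applied to parallel traces, also shows that disks with the same trace and side have parallel boundaries. Finally, disks with the same boundary in an irreducible manifold are isotopic.
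\end{proof}

Minimal position also gives the following familiar fact. Suppose $F$ is cut along some arcs. Traces that are disjoint from these arcs, and not parallel to them, are isotopic (or can be made disjoint) in $F$ exactly when they are (or can be) in the cut surface.

Let $N$ be the exterior of $\TT^1$, a handlebody. Each interior edge leaves an annular wall on $\bdy N$, and each boundary edge leaves a rectangular one. Call these two families $A$ and $R$. Removing only the neighborhood of $\TT^1\cap\bdy M$ leaves a copy of $M$, so we may also regard $R$ as a family of walls in $\bdy M$. The interior faces of $\TT$ meet $N$ in disks, which cut $N$ into truncated tetrahedra $\Delta$ and cut the walls into rectangles. We pass through five complexes:
\[
\begin{array}{ll}
\Gamma(F)=\DD(F,\emptyset)\ \text{ in }M, & \Gamma_\bdy(F)=\DD(F,R)\ \text{ in }M,\\[3pt]
X(F)=\DD(F\cap N,R)\ \text{ in }N,\qquad & Y(F)=\DD(F\cap N,R\cup A)\ \text{ in }N,
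\end{array}
\]
and the join $L(F)$ of the complexes $\DD(F\cap\Delta,(R\cup A)\cap\Delta)$. The index of this last factor is the {\it local index} of $F$ in $\Delta$. The surface $H$ is topologically minimal of index $n$ when $\ind\Gamma(H)=n<\infty$. In the notation of \cite{NormI}, $Y(F)=[\mathcal{CE}(F,\TT^1)]$ and $L(F)=[\mathcal{CE}(F,\TT^2)]$.

\begin{thm}
\label{t:main}
Suppose $\ind\Gamma(H)=n<\infty$. Then isotopies, $\bdy$-compressions and some number $c$ of compressions turn $H$ into a surface $H'$ that meets the faces of $\TT$ transversely in normal arcs and satisfies
\[\ind L(H')\le n-2c.\]
If $n\le2$ then $c=0$.
\end{thm}

\begin{rmk}
The boundary changes only in Stage 1. The moves there have the same form and cost as those of \cite[Theorem 3.3]{NormI}, which is what underlies the control of boundary slopes in that paper.
\end{rmk}

\begin{rmk}
In \cite[Theorem 2.16]{NormI} the index is computed outside a neighborhood of $\TT^2$, with no assertion about the surface inside it. To get that statement, omit the replacement in Claim \ref{c:slab}. The only moves left are $\bdy$-compressions, surgeries along interior edge disks, and isotopies.
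\end{rmk}

\section{Adding Walls and Cutting Along Disks}

In this section $V$, $\WW$ and $F$ are arbitrary. Let $\WW'$ be a second family of walls, disjoint from $\WW$, and let $\sigma$ be a simplex of edge disks on $\WW'$. Shrink these disks into a collar of $\WW'$ and delete the collar. This turns $F$ into the surface $F/\sigma$ obtained by surgery along the disks. Abstractly, $F/\sigma$ is $F$ cut along their traces.

Suppose $F$ meets $\WW'$ in $k$ curves. Run an arc along the length of each wall of $\WW'$, crossing each of these curves once. We can make one arc follow one of the arcs $\beta$ of $\sigma$, and have all other arcs $\beta$ be avoided. Then
\begin{equation}
\label{e:weight}
\text{these arcs meet $F/\sigma$ in a total of $k-2$ points.}
\end{equation}

\begin{lem}
\label{l:link}
{\rm [cf. \cite{NormI}, Lemma 3.1.]}
Let $m=\ind\DD(F,\WW)<\infty$. Either $\DD(F,\WW)$ has a subcomplex of dimension less than $m$ that is essential in $\DD(F,\WW\cup\WW')$, or there is a simplex $\sigma$ of edge disks on $\WW'$ with
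\[\ind\DD(F/\sigma,\WW)\le m-|\sigma|+1.\]
\end{lem}

\begin{proof}
Let $Z_\sigma\subset\DD(F,\WW)$ be spanned by the vertices adjacent to all of $\sigma$. A disk disjoint from $\sigma$ is a disk for $F/\sigma$, and conversely, so $Z_\sigma=\DD(F/\sigma,\WW)$. The larger complex is built from the smaller by attaching each $\sigma*Z_\sigma$ along $\bdy\sigma*Z_\sigma$, in order of increasing $|\sigma|$. If the second alternative fails, then (\ref{e:join}) gives $\ind(\bdy\sigma*Z_\sigma)>m$ for every $\sigma$. As $\sigma*Z_\sigma$ is contractible, the inclusion of $\DD(F,\WW)$ is then $m$-connected. So an essential $(m-1)$-sphere remains essential. (When $m=0$, both complexes are empty.)
\end{proof}

Now let $\Sigma\subset V$ be a disjoint union of properly embedded disks that meets $\WW$ in vertical arcs, with $\bdy\Sigma\cap\bdy F\subset\WW$. We allow $F$ finitely many nondegenerate tangencies with $\Sigma$. Let $\Sigma'$ be the frontier of a product neighborhood $\Sigma\times I$, so thin that it meets $F$ in a regular neighborhood of $F\cap\Sigma$. An arc of $F\cap\Sigma'$ is a {\it return arc} if its ends lie on the same vertical arc.

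\begin{dfn}
$\DD_\Sigma(F)$ is the full subcomplex of $\DD(F,\WW)$ spanned by the vertices whose traces can be isotoped in $F$ off $F\cap\Sigma$.
\end{dfn}

\begin{lem}
\label{l:cone}
If $F\cap\Sigma'$ contains a return arc or a loop essential in $F$, then $\DD_\Sigma(F)$ is a cone, and the trace of its apex is such an arc or loop.
\end{lem}

\begin{proof}
Take a loop that is innermost in $\Sigma'$ among the essential ones or, if there is none, an outermost return arc. It cuts off a subdisk of $\Sigma'$ whose interior meets $F$ only in inessential loops. Swapping subdisks removes these loops and gives a vertex of $\DD_\Sigma(F)$. Every trace in $\DD_\Sigma(F)$ can be isotoped off $\Sigma\times I$, so by Lemma \ref{l:trace} this vertex is adjacent to all the others.
\end{proof}

\begin{lem}
\label{l:family}
{\rm [cf. \cite{TopIndex}, Theorem 3.2.]}
Let $S$ be essential in $\DD(F,\WW)$, with $\dim S<m$. Suppose every edge disk in $S$ is on a rectangular wall. Then $F$ can be isotoped rel boundary so that it has $p$ tangencies with $\Sigma$ and $\ind\DD_\Sigma(F)\le m-p$.
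\end{lem}

\begin{proof}
Represent the vertices of $S$ by disks $D_i$, adjacent ones being disjoint. Slide all the arcs $\beta$ to one side of their rectangles, so that they miss $\Sigma$. Let $h_i^s$, $s\in[0,1]$, be an isotopy supported near $D_i$ and fixed on $\bdy V$ that shrinks $D_i$ until it misses $\Sigma$. By general position, $h_i^s(F)$ is transverse to $\Sigma$ except at finitely many $s\in(0,1)$, at each of which one nondegenerate tangency passes through $\Sigma$. For $t\in C(S)$, apply all the $h_i^{t_i}$ to $F$ to get a surface $F_t$. Those with $t_i>0$ have disjoint supports. We use this isotopy to identify $\DD(F_t,\WW)$ with $\DD(F,\WW)$.

Subdivide each cube of $C(S)$ at the exceptional values of its coordinates. On an open cell $\tau$, the complex $Z_\tau=\DD_\Sigma(F_t)$ and the number $p$ of tangencies are constant, and $\dim\tau\le m-p$. Missing $\Sigma$ is an open condition, so $Z_\rho\subset Z_\tau$ whenever $\rho$ is a face of $\tau$.

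For a cell $\tau$ of the base, the $D_i$ for which $t_i$ attains the value 1 on $\overline\tau$ span a simplex $U_\tau\subset Z_\tau$. These simplices also increase with $\tau$. So we can define $\Psi$ on the base, cell by cell, with $\Psi(\overline\tau)\subset U_\tau$, and this map satisfies (\ref{e:base}). If $\ind Z_\tau>\dim\tau$ for every $\tau$, we can continue over all of $C(S)$ with $\Psi(\overline\tau)\subset Z_\tau$. As $S$ is essential, some cell must instead have $\ind Z_\tau\le\dim\tau\le m-p$.
\end{proof}

\begin{cor}
\label{c:discard}
Suppose that all walls are rectangles and $\ind\DD(F,\WW)<\infty$.
\begin{enumerate}
\item Discarding components of $F$ does not raise the index.
\item If some curve of $\bdy F$ bounds a disk in $\bdy V-\WW$, then an innermost such curve bounds a disk component of $F$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $F=F_1\sqcup F_2$. Then $\DD(F,\WW)=Z_1*Z_2$, where $Z_j$ consists of the disks with trace on $F_j$. By (\ref{e:join}), it suffices to show that $Z_1=\DD(F_1,\WW)$.

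Let $D$ be a disk for $F_1$ alone. The factor $Z_2$ has finite index, and is the complex of $F_2$ in $V$ cut along $F_1$. Apply Lemmas \ref{l:family} and \ref{l:cone} in that manifold, with $\Sigma=D$. After an isotopy, $F_2$ meets a copy of $D$ in no essential loops and no return arcs. Since $D$ has at most one vertical arc, there are no arcs at all. Swapping subdisks makes $D$ disjoint from $F_2$. Reversing the isotopy shows that $D$ is a vertex of $Z_1$, and Lemma \ref{l:trace} gives the equality.

(2) Otherwise the innermost disk, pushed into $V$, is a compressing disk whose trace misses all other traces. The complex would be a cone.
\end{proof}

\section{Stage 1: $\Gamma\rightarrow\Gamma_\bdy$}

Suppose $\ind\Gamma(H)=n<\infty$. By Corollary \ref{c:discard}(2), the curves of $\bdy H$ are essential in $\bdy M$. Isotope $H$ to minimize $|\bdy H\cap\TT^1|$. Then $\bdy H$ is normal, and no arc $\beta$ of an edge disk on $R$ is parallel in $\bdy M$ to an arc of $\bdy H$. As $\bdy M$ is incompressible, every such disk is a $\bdy$-compressing disk, and is real in the sense of \cite{NormI}.

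\begin{thm}
\label{t:one}
Either $\ind\Gamma_\bdy(H)\le n$, or $\bdy$-compressing along some simplex $\sigma$ of these disks gives a surface $H_1$ with $\ind\Gamma(H_1)\le n-|\sigma|+1$ whose boundary can be isotoped to meet $\TT^1$ in fewer points.
\end{thm}

\begin{proof}
Apply Lemma \ref{l:link} with $\WW=\emptyset$ and $\WW'=R$. In the second alternative, discard the components of $H/\sigma$ that lie in balls, using Corollary \ref{c:discard}(1). The last assertion is (\ref{e:weight}).
\end{proof}

From now on the boundary is normal and stays fixed.

\section{Stage 2: $\Gamma_\bdy\rightarrow X$}
\label{s:two}

\begin{thm}
\label{t:two}
If $\ind\Gamma_\bdy(H)=m<\infty$, then $H$ is isotopic rel boundary to a surface $F$ with $\ind X(F)\le m$.
\end{thm}

Let $K$ be the part of $\TT^1$ in the interior of $M$. A {\it position} is an embedding $f:H\to M$ that is transverse to $K$ and isotopic rel boundary to the inclusion. Its {\it punctures} are the points of $P_f=f^{-1}(K)$. We identify two positions if they are isotopic through positions with the same punctures. Write $X_f=X(f(H))$. By Lemma \ref{l:trace}, a vertex of $X_f$ is an isotopy class of loops or arcs in $H-P_f$, together with a side.

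\begin{dfn}
A vertex $D$ of $X_f$ is {\it dishonest} if its trace bounds a disk $d\subset H$, and {\it honest} otherwise. If $D$ is dishonest, then $f/D$ agrees with $f$ outside $d$ and maps $d$ onto $D$.
\end{dfn}

The sphere $f(d)\cup D$ bounds a ball. This ball misses the rest of $f(H)$, because no component lies in a ball. So $f/D$ is again a position, and $P_{f/D}=P_f-d$ is strictly smaller than $P_f$.

\begin{dfn}
Let $P\subset P_f$. A vertex {\it survives} in $H-P$ if its trace is an arc, or a loop that bounds no disk in $H-P$. For $t\in C(X_f)$ we define $t|P$ by forgetting the punctures outside $P$. That is, we drop the vertices that do not survive, and when several vertices become equal we keep the largest of their values.
\end{dfn}

This operation is continuous, satisfies $(t|P)|P'=t|P'$, and does not increase the number of values in $(0,1)$. We use it in two cases. First, $t|\emptyset$ lies in $C(\Gamma_\bdy(H))$, and lies in the base if $t(D)=1$ for some honest $D$. Second, suppose $t(D)=1$ for a dishonest $D$. The disks of $\supp t$ that survive in $H-P_{f/D}$ miss $D$ and have their traces outside $d$. Hence $t|P_{f/D}$ lies in $C(X_{f/D})$.

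\begin{lem}
\label{l:commute}
Let $D$ and $E$ be adjacent dishonest vertices of $X_f$. Surgering along $D$, and then along $E$ if it survives, gives the same position as surgering in the other order.
\end{lem}

\begin{proof}
The disks $d,e\subset H$ are disjoint or nested. The first case is clear, so suppose $d\subset e$. Then $D$ does not survive in $f/E$. If $e-d$ contains a puncture, then $E$ survives in $f/D$, and $(f/D)/E=f/E$. If not, then $E$ and $f(e-d)\cup D$ cobound a ball in $N$, and isotopy across it shows that $f/D=f/E$.
\end{proof}

Let $C^m(X_f)$ be the $m$-skeleton of the cone. It consists of the functions with at most $m$ values in $(0,1)$.

\begin{lem}
\label{l:Phi}
Suppose $\ind X_f>m$ for every position $f$. Then there are maps $\Phi_f:C^m(X_f)\to\Gamma_\bdy(H)$ such that, whenever $t(D)=1$,
\begin{enumerate}
\item[(a)] $\Phi_f(t)=t|\emptyset$ if $D$ is honest;
\item[(b)] $\Phi_f(t)=\Phi_{f/D}(t|P_{f/D})$ if $D$ is dishonest.
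\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|P_f|$. The formulas prescribe $\Phi_f$ on the $m$-skeleton of the base. We check that they agree where $t(D)=t(E)=1$. If both disks are honest, there is nothing to check. If only $E$ is honest, then it survives as an honest disk of $f/D$, and (a) for $f/D$ shows that both formulas give $t|\emptyset$. If both are dishonest, then (b) for $f/D$ and $f/E$ shows that both formulas give $\Phi_g(t|P_g)$, where $g$ is the position of Lemma \ref{l:commute}.

The base is homeomorphic to $X_f$, so its $m$-skeleton is $(m-1)$-connected. The remaining cells of $C^m(X_f)$ have dimension at most $m$. Hence $C^m(X_f)$ retracts to the $m$-skeleton of the base, and composing with a retraction defines $\Phi_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
If the theorem fails, we have the maps $\Phi_f$. Let $S$ be essential in $\Gamma_\bdy(H)$, with $\dim S<m$. Represent its vertices by disks $D_i$ transverse to $K$, adjacent ones being disjoint. In $D_i$ choose an arc that starts on the trace and passes through every point of $D_i\cap K$. For a simplex $\sigma$ of $S$, possibly empty, let $f_\sigma$ be the position obtained by pushing a thin finger of $H$ along the arc in $D_i$ for each $i\in\sigma$.

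Each $i\in\sigma$ gives two vertices of $X_{f_\sigma}$. One is the honest disk $D_i'$ that remains of $D_i$; it misses $K$, and becomes $D_i$ when the punctures are forgotten. The other is the dishonest disk $B_i$ that cuts off the finger at its base, so that $f_\sigma/B_i=f_{\sigma-i}$. Disks with different subscripts are disjoint. (If $D_i$ misses $K$, we push no finger and omit $B_i$.)

For $t\in C(S)$ with support in $\sigma$, set
\[
\Psi(t)=\Phi_{f_\sigma}\Big(\sum_{i\in\sigma}(1-2t_i)_+\,B_i+(2t_i-1)_+\,D_i'\Big),
\]
where $x_+=\max(x,0)$. At most one of $B_i$ and $D_i'$ occurs for each $i$, and $|\sigma|\le m$, so the argument lies in $C^m(X_{f_\sigma})$. If $t_i=0$, then (b) shows that deleting $i$ from $\sigma$ does not change the value. So $\Psi$ is a well-defined map $C(S)\to\Gamma_\bdy(H)$. On the base, (a) gives $\Psi(t)=\sum(2t_i-1)_+D_i$. Thus $\Psi$ satisfies (\ref{e:base}), and $S$ is not essential, a contradiction.
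\end{proof}

\section{Stage 3: $X\rightarrow Y$}

We first explain how compressions are counted. The {\it defect} of a surface $Q$ with no closed components is $\delta(Q)=|\bdy Q|-\chi(Q)$. It is even and non-negative, and vanishes exactly when $Q$ is a union of disks.

\begin{lem}
\label{l:ball}
Let $F\subset M$ have no component in a ball, and let $Q$ be its intersection with a disjoint union of balls. Replace $Q$ by disks in these balls with the same boundary, and discard all components that lie in a ball. The result is obtained from $F$ by isotopies and at most $\delta(Q)/2$ compressions.
\end{lem}

\begin{proof}
If $\delta(Q)>0$ then $Q$ is compressible within the balls. Surgering, and dropping any closed component of the result, lowers $\delta$ by at least 2. When $\delta=0$ we have the required disks, up to isotopy. By irreducibility, each surgery changes the union of the components not lying in balls by a compression, by an isotopy, or not at all.
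\end{proof}

\begin{thm}
\label{t:three}
Suppose $F$ has no component in a ball and $\ind X(F)=m<\infty$. Either $X(F)$ has a subcomplex of dimension less than $m$ that is essential in $Y(F)$, or isotopies and $c\ge0$ compressions turn $F$ into a surface $F'$ with $\ind X(F')\le m-2c-1$.
\end{thm}

\begin{proof}
Apply Lemma \ref{l:link} in $N$, with $\WW=R$ and $\WW'=A$, and suppose it yields a simplex $\sigma$. Discard from $(F\cap N)/\sigma$ the disk components whose boundaries are inessential in $A$. By Corollary \ref{c:discard} the index does not rise, and all remaining curves on $A$ are essential. Cap these off with meridian disks of the edges, and discard the components that lie in balls. By Corollary \ref{c:discard}(1) again, the resulting surface has $\ind X(F')\le m-|\sigma|+1$.

Enlarge the tubes around the interior edges by the collar of $A$, and by the balls cut off by the discarded disks. This gives a disjoint union of balls. The part $Q$ of $F$ inside them consists of $k$ meridian disks, $|\sigma|$ bands and the discarded disks, so $\chi(Q)\ge k-|\sigma|$. By (\ref{e:weight}), $Q$ has at most $k-2$ boundary curves. Hence $\delta(Q)\le|\sigma|-2$, and Lemma \ref{l:ball} gives $2c+1\le|\sigma|-1$.
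\end{proof}

\section{Stage 4: $Y\rightarrow L$}

\begin{thm}
\label{t:four}
Suppose $F$ has normal boundary and no component in a ball. Let $S\subset X(F)$ be essential in $Y(F)$, with $\dim S<m$. Then isotopies and $c$ compressions turn $F$ into a surface $F'$ that meets the faces transversely in normal arcs and has $\ind L(F')\le m-2c$. If $m\le2$ we may take $c=0$.
\end{thm}

We work in $N$ with the walls $R\cup A$, and let $\Sigma$ be the union of the interior faces.

\begin{clm}
\label{c:slab}
Suppose $F$ has $p$ tangencies with $\Sigma$ and $\ind\DD_\Sigma(F)<\infty$. After an isotopy, $F$ meets $\Sigma'$ only in normal arcs, and $Q=F\cap(\Sigma\times I)$ has $\delta(Q)\le p$. Replacing $Q$ by disks gives a surface $F'$ with $L(F')$ isomorphic to the original complex $\DD_\Sigma(F)$.
\end{clm}

\begin{proof}
By Lemma \ref{l:cone}, $F\cap\Sigma'$ consists of normal arcs and inessential loops. A system of normal arcs is determined by its endpoints, so the two copies of $\Sigma$ carry the same arcs, say $a$ on each. The components of $F\cap(\Sigma\times I)$ that contain these arcs form a neighborhood of a graph with $2a$ endpoints and at most $p$ vertices of valence four. Their Euler characteristic is therefore at least $a-p$.

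Remove the loops by the usual isotopies across balls, which move only the disks they bound in $F$. Then $Q$ consists of the components just described, with their loops capped off. It has $a$ boundary curves, so $\delta(Q)\le p$. Traces can be pushed off disks, so the original $\DD_\Sigma(F)$ is spanned by the vertices whose traces can be isotoped into the pieces of $F$ outside $\Sigma\times I$.

Let $D$ be a disk with such a trace, and straighten its arc $\beta$ if it has one. A loop of $D\cap\Sigma'$ bounds a disk in $\Sigma'$ that misses $F$, so the loops can be removed by swapping subdisks. Any arc of $D\cap\Sigma'$ has both ends on $\beta$. An outermost one would cut off a subdisk of $D$ in a tetrahedron or in $\Sigma\times I$, whose boundary crosses a wall from one face to another and returns within a single face. This is impossible. So $D$ lies in a tetrahedron, and the natural map $L(F')\to\DD_\Sigma(F)$ is onto on vertices.

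The trace of an edge disk in a tetrahedron has both ends on one wall of that tetrahedron, so it is not parallel to a normal arc. By Lemma \ref{l:trace} and the fact that follows it, the map is an isomorphism.
\end{proof}

\begin{rmk}
\label{r:saddles}
The defect can be positive. Surgery on an arc along two interleaved bands, one on each side, returns a single arc. In this way two saddles in one face can hide a handle between two normal levels. A normal surface with such a handle has no compressing or edge disks outside $\Sigma\times I$, so the tangencies are not excluded by the index being finite, as is asserted in \cite[Lemma 7.6]{NormI}. This is why the next proof allows compressions, and needs a further argument when $m=2$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{t:four}]
Since $S\subset X(F)$, it has no edge disks on annuli, and Lemma \ref{l:family} applies. Claim \ref{c:slab} then gives $F'$ with $\ind L(F')\le m-p$. Discard the components of $F'$ that lie in balls. This does not raise the index, by Corollary \ref{c:discard}(1) applied to the disjoint union of the tetrahedra. By Lemma \ref{l:ball} we have used $c\le p/2$ compressions. This proves everything except the last assertion when $m=2$.

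So let $m=2$, and suppose no surface isotopic to $F$ satisfies the conclusion. Return to the proof of Lemma \ref{l:family}. By Claim \ref{c:slab}, $Z_\tau$ is simply connected unless $\delta(Q)=p=2$, in which case $\tau$ is a vertex interior to a square. The construction of $\Psi$ can therefore fail only at such a vertex $x$ with $Z_x=\emptyset$. We will define $\Psi$ on a small disk about $x$, so that the boundary circle maps into the prescribed complexes $Z_\tau$. The construction then goes through, contradicting the assumption that $S$ is essential.

As $Z_x$ is empty, the pieces outside $\Sigma\times I$ are disks that cross each wall of their tetrahedron at most once. As $\delta(Q)=p=2$, just one component $Q_0$ of $Q$ is not a disk. It is an annulus or a once-punctured torus, built from its upper arcs by attaching two disjoint bands, one for each saddle.

The four quadrants at $x$ correspond to moving each saddle above or below the face. In the two {\it pure} quadrants both saddles are on one side. There $Q_0$ joins the disks on that side to form a piece $Q_0^+\cong Q_0$, each of whose boundary curves crosses each wall at most once. No other piece carries a trace. In the two {\it mixed} quadrants, the face meets $Q_0$ in the result of surgering the upper arcs along one band.

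Suppose $Q_0$ is an annulus. The complex of a pure quadrant contains a compressing disk whose trace is the core. Some band joins the two upper arcs, and surgery along it creates a return arc. So by Lemma \ref{l:cone} there is also an edge disk with trace in $Q_0$. But every arc trace in $Q_0^+$ joins the two boundary curves, and so crosses the core. The complex is disconnected, contrary to assumption.

Thus $Q_0$ is a punctured torus, and $Q_0^+$ carries no arc traces. Both pure quadrants then have the same simply connected complex $Z$, spanned by all vertices whose trace is a loop in $Q_0$. Each of the four edges at $x$ borders a pure quadrant, so its complex lies in $Z$. In a mixed quadrant the face meets $Q_0$ in an arc and a non-separating loop, so by Lemma \ref{l:cone} the complex is a cone with apex in $Z$. Define $\Psi$ on a small circle about $x$ by choosing a vertex for each of the four edges. Join these by paths in $Z$ across the pure quadrants, and through the apex across the mixed ones. The resulting loop lies in $Z$, so it extends over the disk.
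\end{proof}

\section{From $H'$ to Its Pieces in the Tetrahedra}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:intro}]
Apply Theorem \ref{t:one} until its first alternative holds. This terminates because $|\bdy H\cap\TT^1|$ decreases, and it changes nothing if $H$ is closed. Theorem \ref{t:two} then gives a surface $F$ with $\ind X(F)\le n$.

Next apply Theorem \ref{t:three} until its first alternative holds. This terminates because the index decreases. If $c_1$ compressions are used, we arrive at an index $m\le n-2c_1$, and the inequality is strict if $c_1>0$. Finally, Theorem \ref{t:four} uses $c_2$ further compressions and gives $H'$ with
\[\ind L(H')\le m-2c_2\le n-2(c_1+c_2).\]
If $n\le2$ then $c_1=c_2=0$. This proves Theorem \ref{t:main}.

The complex $L(H')$ is the join of the complexes of the surfaces $H'\cap\Delta$. By (\ref{e:join}), their indices are all finite and sum to at most $\ind L(H')\le n$. This proves Theorem \ref{t:intro}.
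\end{proof}

\end{document}
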